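\documentclass[aps,twocolumn,groupedaddress,floatfix]{revtex4-1}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}

\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\PT}{$\mathcal{PT}$}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\im}{\mathrm{Im}\,}

\title{The optimal gain/loss pattern for $\mathcal{PT}$ symmetry in a fractional square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much gain and loss the two-component fractional Schr\"odinger equation on a square lattice can sustain before its \PT\ symmetry breaks, when the orientation of the gain/loss pair at each site is chosen freely. The uniform orientation considered so far is the worst one. Its threshold, in units of the coupling, is $4-8^s$, and it has no symmetric phase unless the fractional exponent $s$ is below $2/3$. The alternating orientation has a symmetric phase for every $s<1$, with threshold $4-4^s$. We prove that this value is optimal: every other periodic pattern, whatever its unit cell, has a strictly lower threshold, and for $s\le 0.779$ no aperiodic pattern has a higher one. For $0.821\le s<1$, the alternating pattern is the only periodic one with a nonzero threshold. The proof relates the threshold to the density of states: no open energy interval of length twice the threshold can hold more than half of the states of the lattice without gain and loss.
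\end{abstract}

\maketitle

{\em Introduction}.
Balanced gain and loss need not make a system unstable. A Hamiltonian with parity-time (\PT) symmetry can keep a real spectrum until the gain/loss parameter reaches a threshold \cite{bender}, as has been observed in coupled optical waveguides \cite{ruter}. In extended systems this threshold is fragile. It decays with the size of a chain \cite{necklace}, and in two dimensions degeneracies can remove it altogether \cite{ge}.

The threshold also depends on where the gain and the loss are placed. It stays finite in suitable arrays of \PT\ dimers \cite{bendix,review}, such as chains and square lattices of couplers \cite{suchkov,chen} and staggered ladders \cite{ladder}, where it can be read off from a dispersion relation. Finding the {\em best} arrangement is harder, since all arrangements must be compared at once. For chains of up to 48 sites this was done by exact enumeration \cite{luck}.

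Fractionality offers another way to control the spectrum. Here the Laplacian is replaced by a non-integer power of order $s$, which on a lattice produces explicit long-range couplings \cite{roncal}. Its combination with \PT\ symmetry has been studied in the continuum \cite{zhang} and, by Molina \cite{molina}, on the square lattice. Molina obtained the dispersion relation of a two-component fractional model and found by a numerical sweep that a real spectrum, absent at $s=1$, appears when $s$ is small enough. The phase boundary was estimated by averaging over the wavevector.

In this work we let the orientation of gain and loss in that model vary from site to site, and we maximize the threshold. We find that a small exponent is not needed: with the right pattern, any departure from $s=1$ restores the symmetric phase. The main result is that this pattern is the unique optimum among all periodic patterns, for every $0<s<1$. For $s\le0.779$ the same upper bound covers aperiodic patterns, where Bloch's theorem is not available.

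{\em Model}.\ \ Each site $\bn=(n_1,n_2)$ of the infinite square lattice carries two amplitudes, one with gain and the other with loss. A sign $\sigma_\bn=\pm1$ tells which is which, and we call $\sigma$ the pattern. Stationary states, proportional to $e^{i\lambda t}$, obey
\be
\begin{split}
\lambda\, a_\bn&=i\gamma\,\sigma_\bn a_\bn+V(Mb)_\bn,\\
\lambda\, b_\bn&=-i\gamma\,\sigma_\bn b_\bn+V(Ma)_\bn,
\end{split}\label{model}
\ee
where
\be
(Mf)_\bn=4f_\bn+\sum_{\bm\ne\bn}K^s(\bn-\bm)(f_\bm-f_\bn)
\ee
and
\be
K^s(\bm)=\int_0^\infty \frac{e^{-4t}I_{m_1}(2t)I_{m_2}(2t)}{|\Gamma(-s)|\,t^{1+s}}\,dt .
\ee
For $\sigma_\bn\equiv1$ these are the stationary equations of Ref.~\cite{molina}. Every pattern is \PT\ symmetric, with $\mathcal P$ the exchange $a\leftrightarrow b$. From now on $V=1$ and $0<s<1$.

The Fourier transform of $e^{-4t}I_{m_1}(2t)I_{m_2}(2t)$ is $e^{-tA(\bk)}$, and $\int_0^\infty(1-e^{-tA})t^{-1-s}dt=|\Gamma(-s)|A^s$. Thus $M$ multiplies a plane wave by
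\be
\begin{split}
M(\bk)&=4-A(\bk)^s,\\
A(\bk)&=4-2\cos k_1-2\cos k_2 .
\end{split}
\ee
With $\bQ=(\pi,\pi)$ we have $A(\bk+\bQ)=8-A(\bk)$. On the curve $A(\bk)=4$, which divides the Brillouin zone into two halves of equal area, $M$ takes the value
\be
m_0=4-4^s>0 .
\ee

The presence of both amplitudes at every site matters. At $s=1$, Eq.~(\ref{model}) with $\sigma_\bn\equiv1$ splits into two copies of the one-component checkerboard lattice from which Ref.~\cite{molina} starts. For $s<1$ it does not. The one-component fractional checkerboard, $M+i\gamma(-1)^{n_1+n_2}$, has the modes $[1\pm(-1)^{n_1+n_2}]e^{i\bk\cdot\bn}$ with $\lambda=m_0\pm i\gamma$ whenever $A(\bk)=4$, so it is never stabilized. The symmetric phase of Ref.~\cite{molina}, like the ones below, belongs to the two-component system.

We define the threshold $\gamma_c$ of a pattern as the supremum of all $g\ge0$ such that the spectrum of Eq.~(\ref{model}) is real for $0\le\gamma\le g$. The patterns $\sigma$ and $-\sigma$ are equivalent. We call $\sigma_\bn=1$ uniform and $\sigma_\bn=(-1)^{n_1+n_2}$ alternating, and ``periodic'' means periodic in both directions. Two exponents will appear: the root $s_1\approx0.779$ of $4^s+8^s=8$, and $s_2=\ln4/\ln(4+\sqrt2)\approx0.821$. We shall prove the following.

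(a) Every pattern has $\gamma_c\ge\max\{0,4-8^s\}$, with equality for the uniform pattern.

(b) The alternating pattern has $\gamma_c=4-4^s$.

(c) Every other periodic pattern has $\gamma_c<4-4^s$. For $s\le s_1$, every pattern, periodic or not, has $\gamma_c\le4-4^s$.

(d) For $s\ge s_2$, the alternating pattern is the only periodic pattern with $\gamma_c>0$. This fails for every $s<s_2$.

We begin with (a) and (b). The unitary change of variables $u=(a+b)/\sqrt2$, $v=\sigma(a-b)/\sqrt2$ turns Eq.~(\ref{model}) into the eigenvalue problem for $H(i\gamma)$, where
\be
H(z)=\begin{pmatrix}T_+&z\\ z&T_-\end{pmatrix},\quad T_+=M,\quad T_-=-\sigma M\sigma .\label{H}
\ee
A standard argument (see, e.g., Ref.~\cite{ams}) gives a sufficient condition for stability. Suppose that
\be
T_+\ge\mu+\delta,\qquad T_-\le\mu-\delta,\qquad \gamma<\delta \label{gap}
\ee
for some real $\mu$. Then $\eta=\mathrm{diag}(1,-1)[H(i\gamma)-\mu]$ is Hermitian, $\eta\ge\delta-\gamma>0$, and $\eta H(i\gamma)$ is Hermitian. Hence $H(i\gamma)$ is similar to a Hermitian operator and $\langle\psi,\eta\psi\rangle$ is conserved. For $s<2/3$ we can take $\mu=0$ and $\delta=4-8^s$ for any pattern. The uniform pattern has $\lambda=\pm\sqrt{M(\bk)^2-\gamma^2}$, with $M(\bk)$ ranging over $[4-8^s,4]$. This proves (a).

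For the alternating pattern, $T_-$ multiplies a plane wave by $-M(\bk+\bQ)$, so that
\be
\lambda=\frac{M(\bk)-M(\bk+\bQ)}{2}\pm\sqrt{\delta(\bk)^2-\gamma^2},
\ee
with
\be
\delta(\bk)=4-\frac{A(\bk)^s+[8-A(\bk)]^s}{2}.
\ee
Since $A^s$ is concave, the minimum of $\delta(\bk)$ is $m_0$, reached at $A=4$. This proves (b). In each $2\times2$ block $\eta$ has eigenvalues $\delta(\bk)\pm\gamma$. Below threshold, therefore, the total power never exceeds $(m_0+\gamma)/(m_0-\gamma)$ times its initial value.

Let us now turn to the upper bounds. For the moment, $T_\pm$ are any bounded Hermitian operators in a $C^*$-algebra with a normalized positive trace $\tau$. Finite matrices with $\tau=N^{-1}\mathrm{tr}$ are one example. We assume that, for some $g>0$, the spectrum of $H(i\gamma)$ is real for all $0\le\gamma\le g$. We will use two classical results:

(V) If $X(z)$ is a holomorphic family of bounded operators, the logarithm of its spectral radius is subharmonic \cite{vesentini,ransford}.

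(B) For each $Y$ in the algebra there is a probability measure $\mu_Y$, carried by the spectrum of $Y$, such that $\tau(\phi(Y))=\int\phi\,d\mu_Y$ for all $\phi$ holomorphic near that spectrum \cite{brown}. For matrices, $\mu_Y$ simply counts eigenvalues.

Let $h(z)$ be the maximum of $|\im\lambda|$ over the spectrum of $H(z)$, for complex $z$. It is subharmonic, by (V) applied to $e^{\pm iH(z)}$. It is even, because $\mathrm{diag}(1,-1)$ conjugates $H(z)$ into $H(-z)$. Also $h(z)\le|\im z|$, which is the norm of the anti-Hermitian part of $H(z)$. Thus $h$ vanishes on the real axis and, by assumption, on the segment $[-ig,ig]$.

The function $z(w)=\sqrt{w^2-g^2}$ maps the upper half-plane into itself, and its boundary values lie where $h=0$. From $2(\im\sqrt\zeta)^2=|\zeta|-\mathrm{Re}\,\zeta$ we get $\im z(w)\le\im w+g$. So $h(z(w))-\im w$ is subharmonic and bounded above in the half-plane, with boundary values at most zero. By the Phragm\'en--Lindel\"of principle \cite{ransford} it is nowhere positive, that is,
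\be
h(z)\le|\im w|\quad\text{whenever}\quad z^2=w^2-g^2 .\label{PL}
\ee

Eliminating $u$ shows that, for nonreal $\lambda$, the operator $\lambda-H(z)$ is invertible exactly when $(\lambda-T_+)(\lambda-T_-)-z^2$ is. In the variables $x=\lambda+w$ and $y=\lambda-w$, the latter operator reads
\be
E(x,y)=xy-(x+y)C+T_+T_-+g^2,
\ee
with $C=(T_++T_-)/2$. By Eq.~(\ref{PL}), $E(x,y)$ is invertible whenever $\im x>0$ and $\im y>0$. For matrices this says that $\det E$ is a stable polynomial \cite{wagner}. What we exploit is that $E$ is symmetric in $x$ and $y$, and of first degree in each.

By cyclicity of the trace, the form $\tau(E^{-1}dE)$ is closed. On the product of the two half-planes it is therefore the differential of a holomorphic function $\Phi(x,y)$, and $\Phi(x,y)=\Phi(y,x)$. We can factor $E=(x-C)[y-Y(x)]$, where $Y(x)$ does not depend on $y$. The spectrum of $Y(x)$ must lie in $\im t\le0$, and (B) gives
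\be
\partial_y\Phi(x,y)=\int\frac{d\mu_{Y(x)}(t)}{y-t}.\label{rep}
\ee
Hence $\im\partial_y\Phi\le0$ and, by symmetry, $\im\partial_x\Phi\le0$.

Next take $y_1$ and $y_2$ with the same imaginary part $\varepsilon>0$. The angles $\theta_j=\arg(y_j-t)$ lie in $(0,\pi)$, and
\[
\theta_1-\theta_2\le\pi-\sin\theta_1\le\pi-\varepsilon\,|\im(y_1-t)^{-1}| .
\]
Averaging over $\mu_{Y(x)}$ and using Eq.~(\ref{rep}), we obtain
\be
\im[\Phi(x,y_1)-\Phi(x,y_2)]+\varepsilon\,|\im\partial_y\Phi(x,y_1)|\le\pi .\label{angle}
\ee

These inequalities become explicit on the line $x=\lambda+g$, $y=\lambda-g$, which corresponds to zero gain and loss. There $E=(\lambda-T_+)(\lambda-T_-)$, and
\be
2\partial_y\Phi=G+2gR,\qquad 2\partial_x\Phi=G-2gR,
\ee
where
\be
\begin{split}
G(\lambda)&=\tau\big[(\lambda-T_+)^{-1}+(\lambda-T_-)^{-1}\big]=\int\frac{d\nu(t)}{\lambda-t},\\
R(\lambda)&=\tau\big[(\lambda-T_-)^{-1}(\lambda-T_+)^{-1}\big].
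\end{split}
\ee
The measure $\nu$, of total mass $2$, is the density of states at $\gamma=0$. Our first conclusion is
\be
\im[G(\lambda)\pm2gR(\lambda)]\le0\quad\text{for}\quad\im\lambda>0 .\label{I}
\ee

For the second, we put $x=c+i\varepsilon$ with $c$ real, $y_1=x-2g$ and $y_2=x+2g$ in Eq.~(\ref{angle}). The point $(x,y_1)$ lies on our line, at $\lambda=x-g$. So does the mirror point $(y_2,x)$, at $\lambda=x+g$. By the symmetry of $\Phi$,
\[
\Phi(x,y_1)-\Phi(x,y_2)=-\int_{x-g}^{x+g}G(\lambda)\,d\lambda .
\]
Letting $\varepsilon\to0$ and using the Stieltjes inversion formula, we find
\be
\nu\big((c-g,c+g)\big)+\tfrac12\nu\big(\{c-g,c+g\}\big)\le1 .\label{II}
\ee
In words, an open interval of length $2g$ holds at most half of the states. If equality holds in Eq.~(\ref{II}), the second term of Eq.~(\ref{angle}) must tend to zero, so that
\be
\lim_{\varepsilon\to0}\varepsilon\,\im(G+2gR)(c-g+i\varepsilon)=0 .\label{III}
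\ee

We now return to the lattice, with an arbitrary pattern. The operators $T_\pm$ belong to the $C^*$-algebra generated by translations and bounded on-site potentials. For $\tau(X)$ we take a fixed generalized (Banach) limit of the averages of $X_{\bn\bn}$ over growing squares. This is a trace, since for operators of finite range the averages of $XX'$ and $X'X$ differ only by boundary terms. Because $\sigma^2=1$, the measure $\nu$ does not depend on the pattern: it is the sum of the distributions of $M(\bk)$ and $-M(\bk)$ over the Brillouin zone.

For $s\le s_1$ we have $M(\bk)\ge4-8^s\ge-m_0$. Hence $|M(\bk)|\le m_0$ on the half of the zone where $A\ge4$. For any $g>m_0$, the inequality $|M(\bk)|<g$ then holds on more than half of the zone, which contradicts Eq.~(\ref{II}) with $c=0$. Therefore $\gamma_c\le m_0$, and the second part of (c) is proved.

Consider next a periodic pattern with $\gamma_c>0$. We choose an even period $L$, common to both directions, and write $\sigma_\bn=\sum_\bq\hat\sigma_\bq e^{i\bq\cdot\bn}$. The $N=L^2$ wavevectors $\bq$ form a group $\mathcal R$, modulo $2\pi$, which contains $\bQ$. The weights $W_\bq=|\hat\sigma_\bq|^2$ satisfy $W_{-\bq}=W_\bq$ and $\sum_\bq W_\bq=1$. We call $\bq$ a harmonic if $W_\bq>0$, and sums over $\bq$ run over harmonics.

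For each $\bk$, the operators $T_\pm$ act as $N\times N$ matrices on the plane waves $\bp\in\bk+\mathcal R$. These matrices are continuous in $\bk$, so the eigenvalues of every Bloch block of $H(i\gamma)$ belong to the spectrum. By continuity in $\gamma$ they are real up to and including $\gamma_c$. We may thus apply Eqs.~(\ref{I})--(\ref{III}) to each block, with $g=\gamma_c$ and
\be
\begin{split}
G&=\frac1N\sum_\bp\left[\frac1{\lambda-M(\bp)}+\frac1{\lambda+M(\bp)}\right],\\
R&=\frac1N\sum_{\bp,\bq}\frac{W_\bq}{[\lambda+M(\bp)][\lambda-M(\bp+\bq)]}.
\end{split}
\ee

If $M(\bk)+M(\bk+\bq)$ vanished for a harmonic $\bq$, then $R$ would have a double pole at $\lambda=-M(\bk)$. No cancellation is possible, as the weights are positive. Since $G$ has only simple poles, approaching this point at an angle $\pi/4$ would violate Eq.~(\ref{I}). Now, by Jensen's inequality the zone average of $M$ is at least $m_0>0$. A continuous function with positive average and no zeros is positive, so
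\be
M(\bk)+M(\bk+\bq)>0\label{nores}
\ee
for all $\bk$ and all harmonics $\bq$. We can then define the continuous function
\be
S(\bk)=\sum_\bq\frac{W_\bq}{M(\bk)+M(\bk+\bq)} .
\ee

Whenever $-M(\bk)$ is not an eigenvalue of the block $T_+$, the residue of $G+2\gamma_cR$ at that point is
\be
\frac1N\sum_{\bp:\,M(\bp)=M(\bk)}[1-2\gamma_cS(\bp)],\label{res}
\ee
and by Eq.~(\ref{I}) it is nonnegative. For almost every $\bk$ the $2N$ numbers $\pm M(\bp)$ are distinct. Indeed, their differences are real analytic in $\bk$ away from finitely many points, and none vanishes identically. The sum then has a single term, and by continuity
\be
2\gamma_cS(\bk)\le1\quad\text{for all }\bk .\label{S}
\ee
We now show that $\gamma_c\ge m_0$ forces
\be
S(\bk)=\frac1{2m_0}\quad\text{on the curve }A(\bk)=4 .\label{eq}
\ee
The argument depends on whether $M(\bk)$ changes sign.

Suppose first that $s>2/3$, and take $\bk$ with $A(\bk)=4$. For a harmonic $\bq$, write $A(\bk+\bq)=4(1+\xi)$, with $|\xi|\le1$. Then $M(\bk+\bq)=M_+$ and $M(\bk+\bQ+\bq)=M_-$, where $M_\pm=4-4^s(1\pm\xi)^s$. This harmonic contributes to $S(\bk)+S(\bk+\bQ)$ its weight times
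\be
\begin{split}
&\frac1{m_0+M_+}+\frac1{m_0+M_-}\\
&\qquad=\frac1{m_0}+\frac{m_0^2-M_+M_-}{m_0(m_0+M_+)(m_0+M_-)} .
\end{split}\label{pair}
\ee
The denominators are positive by Eq.~(\ref{nores}). To find the sign of the numerator, we expand $(1-\xi)^s=1-\sum_{j\ge1}\beta_j\xi^j$, where all $\beta_j>0$. This gives
\be
m_0^2-M_+M_-=4^s\sum_{j\ge1}\big(4^s\beta_j-8\beta_{2j}\big)\,\xi^{2j}.\label{series}
\ee
By Bernoulli's inequality,
\[
\frac{\beta_{j+1}}{\beta_j}=1-\frac{1+s}{j+1}\le\left(\frac{j}{j+1}\right)^{1+s},
\]
so $\beta_{2j}\le2^{-1-s}\beta_j$. For $s\ge2/3$ it follows that $8\beta_{2j}\le4^s\beta_j$, and the series (\ref{series}) is nonnegative. Therefore $S(\bk)+S(\bk+\bQ)\ge1/m_0$. If $\gamma_c\ge m_0$, each of the two terms is at most $1/(2m_0)$ by Eq.~(\ref{S}), and Eq.~(\ref{eq}) follows.

Suppose now that $s\le2/3$, so that $M(\bk)\ge0$. We already know that $\gamma_c\le m_0$, so the case to consider is $\gamma_c=m_0$. Take again $\bk$ with $A(\bk)=4$, and let $r$ be the number of $\bp\in\bk+\mathcal R$ with $A(\bp)=4$. The shift by $\bQ$ pairs off the remaining ones, and exactly $(N-r)/2$ of them have $0\le M(\bp)<m_0$. For this block,
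\[
\nu\big((-m_0,m_0)\big)=\frac{N-r}{N},\qquad \nu\big(\{\pm m_0\}\big)=\frac{2r}{N}.
\]
Thus Eq.~(\ref{II}) with $c=0$ is an equality. Since $-m_0$ is not an eigenvalue of $T_+$, Eq.~(\ref{III}) says that the residue (\ref{res}) vanishes. All its terms are nonnegative by Eq.~(\ref{S}), so each one vanishes. This is again Eq.~(\ref{eq}).

It remains to see which patterns satisfy Eq.~(\ref{eq}). The curve $A=4$ contains the line $\bk=(t,\pi-t)$, along which
\be
A(\bk+\bq)=4+4\sin\frac{q_1+q_2}{2}\,\sin\Big(t+\frac{q_1-q_2}{2}\Big).
\ee
A harmonic with $q_1+q_2\equiv0$ (mod $2\pi$) contributes the constant $W_\bq/(2m_0)$ to $S$. To deal with the others, we choose a real $t_0$ with $\cos[t_0+(q_1-q_2)/2]\ne0$ for all of them, and continue $t$ into a thin vertical strip around $t_0$. For real $t$ in the strip, $A(\bk+\bq)$ is positive. For nonreal $t$ it is nonreal, and so is its principal power $A^s$. Hence the terms $W_\bq/(8-4^s-A^s)$ are analytic in the strip, and Eq.~(\ref{eq}) holds throughout it. These terms tend to zero as $\im t\to\infty$, and we are left with
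\be
\sum_{q_1+q_2\equiv0}W_\bq=1 .
\ee
So every harmonic has $q_1+q_2\equiv0$. The line $\bk=(t,t-\pi)$ gives $q_1-q_2\equiv0$ in the same way. The only possible harmonics are then ${\bf 0}$ and $\bQ$, which means that the pattern is uniform or alternating. The uniform pattern has $\gamma_c<m_0$ by (a). This completes the proof of (c).

Finally we prove (d). If a periodic pattern is not alternating, then $\rho_\bn=(-1)^{n_1+n_2}\sigma_\bn$ is nonconstant along some row or column, say a row. Let $p>0$ be the highest frequency, in $(-\pi,\pi]$, present in that row. If $p<\pi/2$, the square of the row would contain the frequency $2p$ with a nonzero coefficient, contradicting $\rho^2=1$. So $p\ge\pi/2$, and $\sigma$ has a harmonic with $|q_1|\le\pi/2$ and $|q_2|\le\pi$. At $\bk=\bQ-\bq/2$,
\[
A(\bk)=A(\bk+\bq)=4+2\cos\frac{q_1}{2}+2\cos\frac{q_2}{2}\ge4+\sqrt2 .
\]
For $s\ge s_2$ this violates Eq.~(\ref{nores}), and therefore $\gamma_c=0$.

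To see that $s_2$ is sharp, take $\sigma_\bn=\sqrt2\cos(\bq\cdot\bn+\pi/4)$ with $\bq=(\pi/2,\pi)$. The span of the plane waves $\bk$ and $\bk+2\bq$ is invariant under $T_\pm$. On it, $T_+$ has eigenvalues $M(\bk)$ and $M(\bk+2\bq)$, while $T_-$ has eigenvalues $-M(\bk\pm\bq)$. Each of the four differences has the form $M(\bp)+M(\bp\pm\bq)$. Since $A(\bp)+A(\bp\pm\bq)\le8+2\sqrt2$, concavity shows that they are at least $2[4-(4+\sqrt2)^s]$. The criterion (\ref{gap}), applied block by block, gives $\gamma_c\ge4-(4+\sqrt2)^s$, which is positive for $s<s_2$.

{\em Discussion.}\ The symmetric phase found in Ref.~\cite{molina} occupies exactly the region $s<2/3$, $\gamma\le4-8^s$. Reorienting the gain/loss pairs, with no change in the couplings, enlarges it to $s<1$, $\gamma\le4-4^s$. At $s=1/2$, for instance, the threshold rises from $1.17$ to $2$. At the value $\gamma=1$ used in Ref.~\cite{molina}, the critical exponent rises from $0.528$ to $0.792$. The wavevector-averaged estimate given there is $4-\sum_{\bm\ne{\bf 0}}K^s(\bm)=4-\langle A^s\rangle$, where the brackets denote the zone average. By Jensen's inequality it exceeds $4-4^s$, so no periodic pattern attains it.

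Nothing is gained by dropping the requirement that the two amplitudes at a site have opposite signs. Let them carry periodic signs $\sigma^a$ and $\sigma^b$, and let $\bq$ be a harmonic of $\sigma^a+\sigma^b\not\equiv0$. The function $M(\bk+\bq)-M(\bk)$ has zero average and so vanishes at some $\bk$. The gain/loss term then acts nontrivially within an eigenspace of the Hermitian problem, and first-order perturbation theory gives complex eigenvalues for arbitrarily small $\gamma$. This is the degeneracy mechanism of Ref.~\cite{ge}.

The upper bound for periodic patterns extends to $M=\kappa-A^s$ on the cubic lattice in $d\ge2$ dimensions, with $0<s\le1$ and $\kappa>(2d)^s$. When $\kappa\ge(4d)^s$, $M$ is nonnegative and Eq.~(\ref{II}) applies. Otherwise the coefficients in Eq.~(\ref{series}), which become $(2d)^s\beta_j-2\kappa\beta_{2j}$, are nonnegative, and Eqs.~(\ref{S}) and (\ref{pair}) apply. In both cases $\gamma_c\le\kappa-(2d)^s$, and the alternating pattern attains this value. For $s=1$, exchanging the labels $a$ and $b$ on the odd sites turns that pattern into the lattice of couplers of Refs.~\cite{suchkov,chen}, whose threshold is known to be the coupling within a dimer. Statement (b) is the long-range counterpart of that fact, and our bound shows that no periodic reorientation of the couplers improves on it.

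Two questions remain open. For $s>s_1$ we have proved optimality only among periodic patterns. Also, our bounds concern the first loss of a real spectrum, and they do not exclude its return at larger $\gamma$ for some patterns.

In summary, any amount of fractionality is enough to restore \PT\ symmetry in the two-component square lattice, provided that the gain/loss pairs alternate. The resulting threshold, $V(4-4^s)$, is the highest that a periodic pattern can reach, and no other periodic pattern reaches it.

\begin{thebibliography}{99}

\bibitem{bender} C. M. Bender and S. Boettcher, Phys. Rev. Lett. {\bf 80}, 5243 (1998).

\bibitem{ruter} C. E. R\"uter, K. G. Makris, R. El-Ganainy, D. N. Christodoulides, M. Segev, and D. Kip, Nat. Phys. {\bf 6}, 192 (2010).

\bibitem{necklace} I. V. Barashenkov, L. Baker, and N. V. Alexeeva, Phys. Rev. A {\bf 87}, 033819 (2013).

\bibitem{ge} L. Ge and A. D. Stone, Phys. Rev. X {\bf 4}, 031011 (2014).

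\bibitem{bendix} O. Bendix, R. Fleischmann, T. Kottos, and B. Shapiro, J. Phys. A {\bf 43}, 265305 (2010).

\bibitem{review} V. V. Konotop, J. Yang, and D. A. Zezyulin, Rev. Mod. Phys. {\bf 88}, 035002 (2016).

\bibitem{suchkov} S. V. Suchkov, B. A. Malomed, S. V. Dmitriev, and Y. S. Kivshar, Phys. Rev. E {\bf 84}, 046609 (2011).

\bibitem{chen} Z. Chen, J. Liu, S. Fu, Y. Li, and B. A. Malomed, Opt. Express {\bf 22}, 29679 (2014); arXiv:1411.3943.

\bibitem{ladder} J. D'Ambroise, P. G. Kevrekidis, and B. A. Malomed, Phys. Rev. E {\bf 91}, 033207 (2015); arXiv:1409.7413.

\bibitem{luck} J.-M. Luck, {\em An investigation of $\mathcal{PT}$-symmetry breaking in tight-binding chains}, arXiv:2110.10968.

\bibitem{roncal} \'O. Ciaurri, L. Roncal, P. R. Stinga, J. L. Torrea, and J. L. Varona, Adv. Math. {\bf 330}, 688 (2018).

\bibitem{zhang} Y. Zhang, H. Zhong, M. R. Beli\'c, Y. Zhu, W. Zhong, Y. Zhang, D. N. Christodoulides, and M. Xiao, Laser Photonics Rev. {\bf 10}, 526 (2016).

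\bibitem{molina} M. I. Molina, {\em Fractionality and $\mathcal{PT}$-symmetry in a square lattice}, arXiv:2211.02796.

\bibitem{ams} S. Albeverio, A. K. Motovilov, and A. A. Shkalikov, Integr. Equ. Oper. Theory {\bf 64}, 455 (2009).

\bibitem{vesentini} E. Vesentini, Boll. Un. Mat. Ital. (4) {\bf 1}, 427 (1968).

\bibitem{ransford} T. Ransford, {\em Potential Theory in the Complex Plane} (Cambridge University Press, Cambridge, 1995).

\bibitem{brown} L. G. Brown, {\em Lidskii's theorem in the type II case}, in {\em Geometric Methods in Operator Algebras}, Pitman Res. Notes Math. Ser. 123 (Longman, Harlow, 1986), p.~1. The result is applied in the representation generated by the trace, where the spectrum can only shrink.

\bibitem{wagner} D. G. Wagner, Bull. Amer. Math. Soc. {\bf 48}, 53 (2011).

\end{thebibliography}

\end{document}
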